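\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\VEV}[1]{\langle #1\rangle}
\newcommand{\hc}{\mathrm{h.c.}}

\title{Emergent maximally symmetric two-Higgs doublet models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Studies of two-Higgs doublet models commonly take four features for granted:
(i) softly broken $Z_2$ symmetry,
(ii) a CP invariant Higgs potential,
(iii) degenerate masses of the extra scalars, and
(iv) Higgs alignment without decoupling.
An extended electroweak gauge symmetry is known to give the first three in the type-I model.
We obtain all four, for each of the types I, II, X and Y, from the gauge group SU(2)$_L\times$Sp(4)$\times$U(1), with no global or discrete symmetry imposed.
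Only one renormalizable scalar coupling distinguishes the two doublets, and it is proportional to their squared-mass splitting.
Whenever both doublets are light, the tree-level quartic potential is therefore the maximally symmetric one.
An accidental U(1) symmetry protects (i) and (ii) to all orders in perturbation theory, and the soft breaking term comes from the only dimension-five operator in the potential.
The Yukawa type is selected by the representations of heavy vector-like fermions.
\end{abstract}

\section{Introduction}

The Standard Model (SM) breaks the electroweak (EW) symmetry with one Higgs doublet, and the scalar found at the LHC~\cite{LHC} behaves as this choice predicts. No principle of the SM fixes the number of doublets, however. A second one leaves anomaly cancellation and the tree-level $\rho$ parameter untouched, which makes the two-Higgs doublet model (2HDM) a standard framework for new physics~\cite{Branco}.

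A 2HDM with light extra scalars is viable only in a special part of its parameter space. A softly broken $Z_2$ symmetry is introduced to remove tree-level flavor changing neutral currents~\cite{GW}. The potential is taken to conserve CP. Two of the extra scalars are made degenerate to keep $\rho$ near one~\cite{custodial}. Finally, the 125~GeV state must be nearly aligned with the vacuum expectation value (VEV), so that its couplings are SM-like~\cite{GH}. If a second doublet is found, these four features will call for an explanation.

Abe and Omura~\cite{AO} explained the first three with the gauge group SU(2)$\times$SU(2)$\times$U(1), whose scalar sector had also been studied by Ma and Ng~\cite{MaNg}. Their mechanism gives the type-I 2HDM. For the types II, X and Y they impose a $Z_2$ or a global U(1) symmetry. Three quartic couplings also remain independent, so alignment is not explained.

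Other constructions account for other subsets of the features. A gauged U(1) can replace the $Z_2$ symmetry~\cite{U1H}, but leaves the mass degeneracy and the alignment open. A gauged SU(2) acting on the two doublets gives an inert model~\cite{G2HDM}, and allows the quartic term that splits the charged and neutral masses. Extended supersymmetry gives tree-level alignment~\cite{Benakli}. A six-dimensional SU(4) theory gives a CP and $Z_2$ invariant quartic potential, and alignment for a suitable geometry, but the flavor structure of its down-type and lepton Yukawa couplings is assumed~\cite{6D}.

The potential that has all four features is known. It is the maximally symmetric one of Dev and Pilaftsis~\cite{DP,DarP}, whose quartic part is invariant under Sp(4), the double cover of SO(5)~\cite{BBP}. In those works the symmetry is postulated at a high scale, and the Yukawa couplings do not respect it. Draper, Ekstedt and Haber~\cite{DEH} extended a smaller aligning symmetry to the top sector, again as an imposed global symmetry. Sp(4) also appears as a global symmetry of composite Higgs models~\cite{Mrazek}, and symplectic groups have been gauged to unify the generations~\cite{EWF}.

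In this paper we gauge the Sp(4) that acts on the two doublets. This step alone is not enough. The scalars that break the group can correct the quartic couplings by terms of order one, and the fermions can couple to both doublets. We find a field content for which neither happens, and we analyze its most general gauge invariant Lagrangian. To our knowledge, this is the first derivation of all four features, for all four Yukawa types, without an imposed global symmetry.

Section~\ref{sec:review} fixes our notation for the 2HDM. Section~\ref{sec:model} introduces the gauge theory and derives the type-I model from it. Section~\ref{sec:ext} obtains the other three types by changing only the heavy fermions, and Sec.~\ref{sec:summary} summarizes the results.

\section{Review of two-Higgs doublet models}
\label{sec:review}

We write the potential of two doublets with hypercharge $1/2$ as
\begin{align}
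V={}&m_1^2\Phi_1^\dagger\Phi_1+m_2^2\Phi_2^\dagger\Phi_2-\big(m_3^2\Phi_1^\dagger\Phi_2+\hc\big)\nonumber\\
&+\tfrac12\lambda_1(\Phi_1^\dagger\Phi_1)^2+\tfrac12\lambda_2(\Phi_2^\dagger\Phi_2)^2
+\lambda_3(\Phi_1^\dagger\Phi_1)(\Phi_2^\dagger\Phi_2)+\lambda_4|\Phi_1^\dagger\Phi_2|^2\nonumber\\
&+\Big[\tfrac12\lambda_5(\Phi_1^\dagger\Phi_2)^2
+\big(\lambda_6\Phi_1^\dagger\Phi_1+\lambda_7\Phi_2^\dagger\Phi_2\big)\Phi_1^\dagger\Phi_2+\hc\Big].
\label{eq:2hdm}
\end{align}
The neutral VEVs are $vc_\beta/\sqrt2$ and $vs_\beta/\sqrt2$, where $v\simeq246$~GeV, $c_\beta=\cos\beta$ and $s_\beta=\sin\beta$.

A softly broken $Z_2$ symmetry sets $\lambda_6=\lambda_7=0$ and lets each kind of fermion couple to one doublet. By convention the up-type quarks couple to $\Phi_2$. Then $\Phi_1$ couples to no fermion in type I, to the down-type quarks and charged leptons in type II, to the charged leptons in type X, and to the down-type quarks in type Y.

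For real parameters the physical states are two CP-even scalars $h$ and $H$, with mixing angle $\alpha$, a CP-odd scalar $A$, and $H^\pm$. They satisfy~\cite{GH,HS}
\begin{align}
m_{H^\pm}^2-m_A^2&=\tfrac12(\lambda_5-\lambda_4)v^2,\label{eq:split}\\
\sin(\beta-\alpha)\cos(\beta-\alpha)&=-\frac{Z_6v^2}{m_H^2-m_h^2},\label{eq:cba}\\
Z_6&=-s_\beta c_\beta\big[(\lambda_1-\lambda_{345})c_\beta^2-(\lambda_2-\lambda_{345})s_\beta^2\big],\label{eq:Z6}
\end{align}
with $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5$. The degeneracy $m_{H^\pm}=m_A$ needs $\lambda_4=\lambda_5$. Alignment means $Z_6=0$, which holds for every $\beta$ if $\lambda_1=\lambda_2=\lambda_{345}$. Both requirements are met by the maximally symmetric couplings~\cite{DP},
\begin{equation}
\lambda_1=\lambda_2=\lambda_3\equiv\lambda,\qquad\lambda_4=\lambda_5=\lambda_6=\lambda_7=0.
\label{eq:MS}
\end{equation}
The model of Ref.~\cite{AO} gives the second set of relations, but not the first.

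\section{Emergence of two-Higgs doublet models satisfying four conditions}
\label{sec:model}

We look for a gauge theory, broken at a scale $f\gg v$, whose low-energy limit has the following properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item a $Z_2$ symmetry of the potential and the Yukawa couplings is broken only softly;
\item the Higgs potential conserves CP;
\item the extra scalars are degenerate;
\item the Higgs boson is aligned, for any $\tan\beta$ and any mass of the extra scalars.
\end{enumerate}
We choose the field content and an open region of the couplings. The only parameters we make small to obtain (i)--(iv) are the three mass terms of Eq.~\eqref{eq:2hdm}, which must be small for a 2HDM to emerge at all. We denote their size by $m^2\ll f^2$. Conditions (i) and (ii) will hold to all orders in perturbation theory, and (iii) and (iv) at tree level, in each case up to power corrections. We begin with type I.

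\subsection{A model with gauged Sp(4) symmetry}

The gauge group is SU(3)$_c\times$SU(2)$_L\times$Sp(4)$\times$U(1)$_x$. Here Sp(4) consists of the $4\times4$ unitary matrices $U$ with $U^T\Omega U=\Omega$, and hypercharge will be $Y=T_R+x$, where
\begin{equation}
\Omega=\begin{pmatrix}0&\mathbf 1_2\\-\mathbf 1_2&0\end{pmatrix},\qquad
T_R=\tfrac12\,\mathrm{diag}(1,1,-1,-1).
\end{equation}
The fields are listed in Table~\ref{tab:fields}. The SM fermions are Sp(4) singlets with $x=Y$ and all new fermions are vector-like, so there are no gauge anomalies.

\begin{table}[t]
\centering
\caption{Fields of the type-I model. Each fermion comes in three generations. The last row is an accidental symmetry and is not imposed.}
\label{tab:fields}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc|cccc|ccc}
&$\cH$&$\chi$&$\Delta$&$q_L$&$u_R$&$d_R$&$Q_{L,R}$&$\ell_L$&$e_R$&$L_{L,R}$\\\hline\hline
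SU(3)$_c$&1&1&1&3&3&3&3&1&1&1\\
SU(2)$_L$&2&1&1&2&1&1&1&2&1&1\\
Sp(4)&4&4&5&1&1&1&4&1&1&4\\
U(1)$_x$&0&$\frac12$&1&$\frac16$&$\frac23$&$-\frac13$&$\frac16$&$-\frac12$&$-1$&$-\frac12$\\\hline
U(1)$_\Delta$&0&0&1&0&0&0&0&$-\frac12$&$-\frac12$&$-\frac12$
\end{tabular}
\end{table}

The two doublets $\phi_1$ and $\phi_2$ form one real multiplet,
\begin{equation}
\cH=(\tilde\phi_1,\tilde\phi_2,\phi_1,\phi_2)\ \to\ U_L\cH U^\dagger,\qquad
\tilde\phi_a=\epsilon\phi_a^*,\qquad\epsilon=i\tau^2 .
\end{equation}
This form is equivalent to the covariant condition $\epsilon\cH^*=\cH\Omega$. The scalar $\chi$ transforms as $\chi\to U\chi$, and so does $\tilde\chi=\Omega\chi^*$. The complex five-plet $\Delta$, an analogue of the triplet of left-right models~\cite{MS}, is a traceless matrix with $\Delta\Omega$ antisymmetric:
\begin{equation}
\Delta=\begin{pmatrix}\sigma&\delta_+\epsilon\\\delta_-\epsilon&\sigma^T\end{pmatrix}\ \to\ U\Delta U^\dagger,\qquad\tr\,\sigma=0 .
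\label{eq:Delta}
\end{equation}
We define $n_a=\phi_a^\dagger\phi_a$, $|\cH|^2=\frac12\tr\,\cH^\dagger\cH=n_1+n_2$, $|\Delta|^2=\frac12\tr\,\Delta^\dagger\Delta$, and the two-component vector $z=(|\chi|^2,|\Delta|^2)$.

The most general renormalizable potential is
\begin{align}
V={}&\mu_H^2|\cH|^2+\tfrac12\lambda_H|\cH|^4+(p\cdot z)\,|\cH|^2+\kappa\,|\cH\chi|^2\nonumber\\
&+\mu^2\cdot z+\tfrac12z^TCz+\eta_1|\tr\,\Delta^2|^2+\eta_2|\Delta\chi|^2 .
\label{eq:V}
\end{align}
Here $p=(p_\chi,p_\Delta)$ and $\mu^2=(\mu_\chi^2,\mu_\Delta^2)$ are real vectors and $C$ is a real symmetric matrix. All the operators are Hermitian, so there is no complex coupling.

To see that nothing is missing, note that $\cH$ must appear an even number of times and that its SU(2)$_L$-singlet bilinears form $\mathbf1+\mathbf5$ of Sp(4). The other bilinears are
\begin{equation}
\begin{aligned}
\chi^\dagger\chi&:\ \mathbf1+\mathbf5+\mathbf{10},&\qquad\chi\chi&:\ \mathbf{10},\\
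\Delta^\dagger\Delta&:\ \mathbf1+\mathbf{10}+\mathbf{14},&\Delta\Delta&:\ \mathbf1+\mathbf{14}.
\end{aligned}
\label{eq:bilinears}
\end{equation}
Sp(4) acts transitively on the unit spheres of $\cH$ and of $\chi$, so each of them has one quartic self-coupling. Equation~\eqref{eq:bilinears} gives two self-couplings of $\Delta$, two $\cH$--$\chi$ couplings, two $\chi$--$\Delta$ couplings and one $\cH$--$\Delta$ coupling. These are the terms of Eq.~\eqref{eq:V}. The only other candidate allowed by U(1)$_x$ is $\chi\chi\Delta^\dagger$, which vanishes because $\chi\chi$ contains no $\mathbf5$.

We also include operators suppressed by a scale $\Lambda\gg f$. At dimension five the potential has exactly one,
\begin{equation}
V_5=-\frac c\Lambda\,(\cH\Delta\tilde\chi)^\dagger(\cH\chi)+\hc
\label{eq:V5}
\end{equation}
Indeed, U(1)$_x$ requires a term of degree five, or its conjugate, to be $\chi\chi\Delta^\dagger$ times $\cH\cH$, $\chi^\dagger\chi$ or $\Delta^\dagger\Delta$. The first choice gives one invariant, since $\mathbf{10}\times\mathbf5=\mathbf5+\mathbf{10}+\mathbf{35}$. The second gives none, since $\chi^3$ is a $\mathbf{20}$ while $\chi^\dagger\Delta^\dagger$ is $\mathbf4+\mathbf{16}$. The third gives none, since $(\mathbf1+\mathbf{14})\times\mathbf5$ contains no $\mathbf{10}$. Rephasing $\Delta$ makes $c$ real and positive, so $V+V_5$ conserves CP.\footnote{A renormalizable completion is obtained by adding a real neutral five-plet $S$ of mass $M_S\gg f$. Its couplings $\kappa_S\tr(\cH S\cH^\dagger)$ and $\eta_S(\Delta\tilde\chi)^\dagger S\chi$ give $c/\Lambda\sim\kappa_S\eta_S/M_S^2$. Its effects at dimension four are gauge invariant, so they only shift couplings that we have already included.}

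In a Yukawa coupling, $\cH$ and $\chi$ can join a $\mathbf4$ to a $\mathbf1$ or a $\mathbf5$, while $\Delta$ can join a $\mathbf1$ to a $\mathbf5$ or a $\mathbf4$ to a $\mathbf4$. Together with the other gauge charges, this leaves
\begin{align}
-\mathcal L_q={}&\bar q_Ly_q\cH Q_R+\bar Q_L\big(M_QQ_R+y_u\tilde\chi u_R+y_d\chi d_R\big)+\hc,\label{eq:LQ}\\
-\mathcal L_\ell={}&\bar\ell_Ly_\ell\cH L_R+\bar L_L\big(M_LL_R+y_e\chi e_R\big)
+L_L^Th_L\Omega\Delta L_L+L_R^Th_R\Omega\Delta L_R+\hc\label{eq:LL}
\end{align}
The couplings and masses are complex matrices in generation space, and we take the mass matrices to be nonsingular. Equations~\eqref{eq:V}, \eqref{eq:LQ} and \eqref{eq:LL} all conserve the U(1)$_\Delta$ charge of Table~\ref{tab:fields}. It is thus an accidental symmetry of the renormalizable theory.

\subsection{Symmetry breaking and the accidental U(1)}
\label{sec:vac}

We work in the open region where $\eta_1,\eta_2>0$, $C$ is positive definite, and both components of
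\begin{equation}
z_0=-C^{-1}\mu^2\equiv\tfrac12(f_\chi^2,f_\Delta^2)
\end{equation}
are positive. We take $f_\chi\sim f_\Delta\sim f$ and $C$ of order one.

Let $e_1,\dots,e_4$ be the standard basis vectors. An Sp(4) transformation brings $\chi$ to the form $|\chi|e_4$, and then $\tilde\chi=|\chi|e_2$. The remaining freedom is the SU(2) acting on $e_1$ and $e_3$. Equation~\eqref{eq:Delta} gives
\begin{equation}
\Delta e_2=(\sigma_{12},\sigma_{22},\delta_-,0)^T,\qquad
\Delta e_4=(\delta_+,0,\sigma_{21},\sigma_{22})^T,
\end{equation}
so $(\sigma_{12},\delta_-)$ is a doublet of this SU(2). We fix the gauge completely by $\sigma_{12}=0$ and $\delta_->0$. Up to a constant, the second line of Eq.~\eqref{eq:V} becomes
\begin{equation}
\tfrac12(z-z_0)^TC(z-z_0)+\eta_1|\tr\,\Delta^2|^2+\eta_2|\chi|^2\big(|\delta_+|^2+|\sigma_{21}|^2+|\sigma_{22}|^2\big).
\label{eq:squares}
\end{equation}
Every term is non-negative, and the sum vanishes only at
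\begin{equation}
\VEV\chi=\frac{f_\chi}{\sqrt2}\,e_4,\qquad
\VEV\Delta=\frac{f_\Delta}{\sqrt2}\,\hat\Delta,\qquad
\hat\Delta=\begin{pmatrix}0&0\\\epsilon&0\end{pmatrix}.
\label{eq:vev}
\end{equation}
The vacuum is therefore unique up to gauge transformations. The eight real fields left in $\chi$ and $\Delta$ all have positive squared masses, so there is no physical Nambu--Goldstone boson.

No element of Sp(4) other than the identity fixes both VEVs, and a U(1)$_x$ rotation is compensated by the rotation generated by $T_R$. Hence Sp(4)$\times$U(1)$_x$ breaks to U(1)$_Y$, under which $\phi_1$ and $\phi_2$ have charge $1/2$. The VEVs pick out the two doublets through
\begin{equation}
\cH e_4=\phi_2,\qquad\cH e_2=\tilde\phi_2,\qquad
\cH\hat\Delta e_2=\phi_1,\qquad\cH\hat\Delta^\dagger e_4=-\tilde\phi_1 .
\label{eq:select}
\end{equation}

The accidental symmetry survives in a new form. The Sp(4) element
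\begin{equation}
U_\theta=\mathrm{diag}(e^{i\theta},1,e^{-i\theta},1)
\end{equation}
fixes $\VEV\chi$ and multiplies $\VEV\Delta$ by $e^{-i\theta}$. Combined with a U(1)$_\Delta$ rotation by $\theta$, it leaves the vacuum invariant. We call this unbroken symmetry U(1)$_P$. It acts as
\begin{equation}
\phi_1\to e^{i\theta}\phi_1,\qquad\phi_2\to\phi_2,
\label{eq:UP}
\end{equation}
and on the Sp(4)-singlet fermions it coincides with U(1)$_\Delta$.

One may ask whether $\chi$, and with it the coupling $\kappa$, could be avoided by breaking Sp(4) only with tensors of SO(5). Three generations forbid this. The element $-\mathbf1\in$ Sp(4) would be unbroken, with both doublets odd under it. A rank-three up-quark mass matrix would then need $k_q+k_u=3$, where $k_q$ and $k_u$ count the odd light $q_L$ and $u_R$. Odd fermions lie in spinor representations. These contain only half-integer spins of the SU(2) that commutes with $T_R$, so every hypercharge occurs an even number of times. Since mass terms pair odd fields with odd fields, $k_q$ and $k_u$ would both be even.

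\subsection{Emergence of the maximally symmetric potential}
\label{sec:pot}

We now integrate out the heavy fields at tree level. Exchange of the heavy gauge bosons gives only operators with derivatives, so the potential follows from minimizing over the heavy scalars. In our gauge $|\cH\chi|^2=|\chi|^2n_2$ exactly. The doublets therefore couple to the heavy scalars only through $z\cdot w$, where
\begin{equation}
w=p\,(n_1+n_2)+(\kappa n_2,\,0).
\end{equation}
Completing the square replaces $z_0$ in Eq.~\eqref{eq:squares} by $z_0-C^{-1}w$. That expression is again minimized at zero, and what remains is
\begin{equation}
V_{\rm eff}=\mu_H^2(n_1+n_2)+z_0\cdot w+\tfrac12\lambda_H(n_1+n_2)^2-\tfrac12w^TC^{-1}w .
\end{equation}
We identify $\Phi_a=\phi_a$ and define $r=C^{-1}p$ and $\lambda=\lambda_H-p\cdot r$. Comparison with Eq.~\eqref{eq:2hdm} gives
\begin{align}
m_1^2&=\mu_H^2+p\cdot z_0,&m_2^2&=m_1^2+\tfrac12\kappa f_\chi^2,\label{eq:masses}\\
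\lambda_1&=\lambda,&\lambda_2&=\lambda-2\kappa r_\chi-\kappa^2(C^{-1})_{\chi\chi},\\
\lambda_3&=\lambda-\kappa r_\chi,&\lambda_4&=\lambda_5=\lambda_6=\lambda_7=0 .\label{eq:quartics}
\end{align}
No expansion in $\kappa$ has been made.

All departures from Eq.~\eqref{eq:MS} are controlled by $\kappa$, and Eq.~\eqref{eq:masses} fixes this coupling:
\begin{equation}
\kappa=\frac{2(m_2^2-m_1^2)}{f_\chi^2}.
\label{eq:key}
\end{equation}
If $\kappa$ is of order one, at least one doublet has a mass parameter of order $f^2$ and there is no 2HDM at low energy. If both doublets are light, then $\kappa=O(m^2/f^2)$. The tuning that keeps the second doublet light thus also removes the asymmetric threshold corrections. It is essential that no second coupling contributes to the splitting, because two couplings could cancel in the masses without canceling in the quartic terms.

Next we add $V_5$. In our gauge it equals $-(c/\Lambda)|\chi|^2\delta_-\,\phi_1^\dagger\phi_2+\hc$, where we used $\tilde\phi_2^\dagger\phi_2=0$. To first order in $c$ we may evaluate it at $z=z_0-C^{-1}w$, which gives
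\begin{equation}
m_3^2=\frac{c\,f_\chi^2f_\Delta}{2\sqrt2\,\Lambda},\qquad
\lambda_6\simeq\lambda_7\simeq m_3^2\left(\frac{2r_\chi}{f_\chi^2}+\frac{r_\Delta}{f_\Delta^2}\right).
\label{eq:m3}
\end{equation}
The couplings $\lambda_4$ and $\lambda_5$ arise only at second order, $O(m_3^4/f^4)$. Operators of dimension six and higher change the quartic couplings by $O(f^2/\Lambda^2)$.

Up to corrections of order $m^2/f^2$ and $f^2/\Lambda^2$, we have found
\begin{equation}
V_{\rm eff}=m_1^2\Phi_1^\dagger\Phi_1+m_2^2\Phi_2^\dagger\Phi_2-m_3^2\big(\Phi_1^\dagger\Phi_2+\Phi_2^\dagger\Phi_1\big)
+\frac\lambda2\big(\Phi_1^\dagger\Phi_1+\Phi_2^\dagger\Phi_2\big)^2 .
\label{eq:final}
\end{equation}
This is the maximally symmetric potential with general soft terms.

A real rotation of the doublets by $\beta$ diagonalizes the mass terms and leaves the quartic term unchanged. Let the eigenvalues be $m_-^2<m_+^2$. For $m_-^2<0$ and $\lambda>0$, the global minimum of Eq.~\eqref{eq:final} lies along the first eigenvector, with $v^2=-2m_-^2/\lambda$. The other rotated doublet has no VEV and does not mix with the first. Therefore
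\begin{equation}
m_h^2=\lambda v^2,\qquad
m_H^2=m_A^2=m_{H^\pm}^2=m_+^2-m_-^2=\frac{m_3^2}{s_\beta c_\beta},\qquad
Z_6=0,
\end{equation}
with $\tan2\beta=2m_3^2/(m_2^2-m_1^2)$. Conditions (ii), (iii) and (iv) are satisfied.

\subsection{Emergence of the type-I Yukawa couplings}
\label{sec:yuk}

The SM Yukawa couplings arise from mixing with the vector-like fermions, a familiar mechanism~\cite{FN} that was also used in Ref.~\cite{AO}. We need not expand in the mixing. For a matrix $\Theta$ we define
\begin{equation}
K(\Theta)=\Theta\,(1+\Theta^\dagger\Theta)^{-1/2}.
\end{equation}

Before EW symmetry breaking, the massless right-handed quarks are the configurations on which the bracket in Eq.~\eqref{eq:LQ} vanishes. With $\Theta_{u,d}=M_Q^{-1}y_{u,d}f_\chi/\sqrt2$, these are $Q_R=-\Theta_uu_Re_2-\Theta_dd_Re_4$. The canonically normalized light fields are $u_R'=(1+\Theta_u^\dagger\Theta_u)^{1/2}u_R$ and likewise $d_R'$, so that
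\begin{equation}
Q_R=-K(\Theta_u)u_R'\,e_2-K(\Theta_d)d_R'\,e_4+(\text{heavy fields}).
\end{equation}
The charged leptons work in the same way, with $\Theta_e=M_L^{-1}y_ef_\chi/\sqrt2$. The couplings $h_{L,R}$ give masses only to the neutral components of $L$. Using Eq.~\eqref{eq:select} we obtain
\begin{gather}
-\mathcal L_{\rm eff}=\bar q_LY_u\tilde\phi_2u_R'+\bar q_LY_d\phi_2d_R'+\bar\ell_LY_e\phi_2e_R'+\hc,\\
Y_u=-y_qK(\Theta_u),\qquad Y_d=-y_qK(\Theta_d),\qquad Y_e=-y_\ell K(\Theta_e).
\label{eq:typeI}
\end{gather}
Only $\phi_2$ appears. This is the type-I 2HDM, so condition (i) is also satisfied.

The range of $K$ is the set of all matrices whose singular values are below one, with inverse $\Theta=K(1-K^\dagger K)^{-1/2}$. Taking $y_q$ and $y_\ell$ proportional to the unit matrix and larger than the top Yukawa coupling, we can reproduce any charged fermion masses and any quark mixing matrix.

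\subsection{Radiative corrections}
\label{sec:loops}

Conditions (i) and (ii) are stable. U(1)$_P$ is a symmetry of the renormalizable Lagrangian and of the vacuum~\eqref{eq:vev}, so the effective Lagrangian respects it at every loop order. A possible anomaly does not affect these perturbative selection rules. The symmetry forbids $\lambda_{5,6,7}$, kinetic mixing of the doublets, and all Yukawa couplings of the light fermions to $\phi_1$.

Each violation of U(1)$_P$ costs a power of $1/\Lambda$. It gives $m_3^2=O(f^3/\Lambda)$, whereas the forbidden dimensionless couplings are only $O(f/\Lambda)$.\footnote{If a vector-like mass $M$ is below $f$, the factor $f/\Lambda$ can be enhanced to $f^2/(\Lambda M)$.} When the latter are neglected, $m_3^2$ is the only parameter of the potential that can be complex, and a U(1)$_P$ rotation removes its phase. In particular, the quark mixing phase cannot leak into the potential as it can when $\lambda_5\ne0$~\cite{leak}.

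Conditions (iii) and (iv) do receive loop corrections. Loops add terms of order $f^2/16\pi^2$ to the splitting in Eq.~\eqref{eq:masses}. Lightness of both doublets then makes $\kappa(f)$ of one-loop size, so Eq.~\eqref{eq:MS} holds at the scale $f$ up to one-loop thresholds. We have not computed these thresholds.

Below $f$ the couplings run. We take the partners of the top quark near $f$, and keep only the gauge couplings and the top Yukawa coupling $y_t$. At the point~\eqref{eq:MS}, the one-loop equations of the 2HDM~\cite{Branco} reduce to
\begin{equation}
\begin{gathered}
16\pi^2\frac{d(\lambda_1-\lambda_{345})}{d\ln\mu}=-6\lambda y_t^2,\qquad
16\pi^2\frac{d(\lambda_2-\lambda_{345})}{d\ln\mu}=6\lambda y_t^2-12y_t^4,\\
16\pi^2\frac{d\lambda_4}{d\ln\mu}=3g^2g'^2 .
\end{gathered}
\end{equation}
Equations~\eqref{eq:split} and \eqref{eq:Z6} then give the leading logarithms
\begin{equation}
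m_{H^\pm}^2-m_A^2\simeq\frac{3g^2g'^2v^2}{32\pi^2}\ln\frac f\mu,\qquad
Z_6\simeq\frac{3y_t^2}{8\pi^2}\,s_\beta c_\beta\big(2y_t^2s_\beta^2-\lambda\big)\ln\frac f\mu .
\end{equation}
As a rough example, take $f=10^5$~GeV, $\mu=m_H=400$~GeV, $\tan\beta=5$ and $y_t=0.85$, and neglect $\lambda$. Then $m_{H^\pm}-m_A\approx0.2$~GeV, and Eq.~\eqref{eq:cba} gives $|\cos(\beta-\alpha)|\approx0.02$.

For larger $f$ the logarithms should be resummed. This was done for type II in Refs.~\cite{DP,DarP}, where the boundary condition~\eqref{eq:MS} was assumed. Reference~\cite{DarP} finds that $\lambda$ can reach zero near $10^{11}$~GeV, so the requirement $\lambda>0$ also limits $f$ from above.

\section{Extension to the other Yukawa types}
\label{sec:ext}

In the other types some fermions must couple to $\phi_1$ and not to $\phi_2$. According to Eq.~\eqref{eq:select}, their Yukawa couplings must contain $\Delta$ as well as $\chi$. The difficulty is to exclude the simpler couplings without $\Delta$, and Ref.~\cite{AO} imposed a symmetry to solve the analogous problem. Here it is enough to choose vector-like fermions that cannot generate them. The gauge group and the scalars stay the same, so Secs.~\ref{sec:vac} and \ref{sec:pot} apply unchanged.

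\begin{table}[t]
\centering
\caption{Alternative quark sector (left) and lepton sector (right), each with three generations. The last row is again accidental.}
\label{tab:new}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccc|cccc}
&$q_L$&$u_R$&$d_R$&$D_{L,R}$&$F_{L,R}$&$\ell_L$&$e_R$&$N_{L,R}$&$G_{L,R}$\\\hline\hline
SU(3)$_c$&3&3&3&3&3&1&1&1&1\\
SU(2)$_L$&2&1&1&2&1&2&1&2&1\\
Sp(4)&1&1&1&4&5&1&1&4&5\\
U(1)$_x$&$\frac16$&$\frac23$&$-\frac13$&$-\frac13$&$-\frac13$&$-\frac12$&$-1$&0&0\\\hline
U(1)$_\Delta$&0&1&0&0&0&0&$-1$&0&0
\end{tabular}
\end{table}

\subsection{Emergence of the type-II model}

We replace $Q$ by the fermions $D$ and $F$ of Table~\ref{tab:new} and keep $L$. We write $D$ as a complex $2\times4$ matrix that transforms like $\cH$, and $F$ as a matrix of the form~\eqref{eq:Delta}. Their kinetic terms are normalized with $\tr$ and $\frac12\tr$, respectively. The selection rules stated above Eq.~\eqref{eq:LQ} allow only
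\begin{align}
-\mathcal L_q={}&\tr\big[\bar D_R(M_DD_L+y_qq_L\chi^\dagger)\big]
+\tfrac12\tr\big[\bar F_L(M_FF_R+y_u\Delta^\dagger u_R)\big]\nonumber\\
&+\tr(\bar D_L\cH)\,y_dd_R+\tr(\bar D_Ly_F\cH F_R)+\tr(\bar D_Ry_F'\cH F_L)+\hc
\label{eq:LD}
\end{align}
A coupling of $u_R$ to $D$ through $\cH$ is forbidden by U(1)$_x$, and so is a coupling of $d_R$ to $F$ through $\Delta$. The field $\Delta$ appears only together with $u_R$. Hence U(1)$_\Delta$ is again conserved, now with the charges of Table~\ref{tab:new}.

The massless quarks are found by setting the two round brackets in the first line of Eq.~\eqref{eq:LD} to zero. With $\Theta_q=M_D^{-1}y_qf_\chi/\sqrt2$ and $\Theta_u=M_F^{-1}y_uf_\Delta/\sqrt2$, the light parts of the new fields are
\begin{equation}
D_L=-K(\Theta_q)\,q_L'\,e_4^\dagger,\qquad F_R=-K(\Theta_u)\,u_R'\,\hat\Delta^\dagger .
\end{equation}
The fields $D_R$ and $F_L$ are purely heavy. Substituting into the second line and using Eq.~\eqref{eq:select}, we find
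\begin{gather}
-\mathcal L_{\rm eff}=\bar q_L'Y_u\tilde\phi_1u_R'+\bar q_L'Y_d\phi_2d_R+\hc,\\
Y_u=-K(\Theta_q)^\dagger y_FK(\Theta_u),\qquad Y_d=-K(\Theta_q)^\dagger y_d .
\end{gather}
For invertible $\Theta_q$ and $\Theta_u$, any $Y_u$ and $Y_d$ can be obtained by choosing $y_F$ and $y_d$.

The charged leptons still couple to $\phi_2$. With $\Phi_2=\phi_1$ and $\Phi_1=\phi_2$, this is the type-II 2HDM. The unwanted operators $\bar q_L'\tilde\phi_2u_R'$ and $\bar q_L'\phi_1d_R$ each carry one unit of U(1)$_P$ charge, so renormalizable interactions do not generate them at any loop order.

\subsection{Emergence of the type-X and type-Y models}

We next replace $L$ by the fermions $N$ and $G$ of Table~\ref{tab:new}, written as matrices in the same way. The terms that conserve lepton number are
\begin{align}
-\mathcal L_\ell={}&\tr\big[\bar N_R(M_NN_L+y_\ell\ell_L\tilde\chi^\dagger)\big]
+\tfrac12\tr\big[\bar G_L(M_GG_R+y_e\Delta e_R)\big]\nonumber\\
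&+\tr(\bar N_Ly_G\cH G_R)+\tr(\bar N_Ry_G'\cH G_L)+\hc
\end{align}
Since $N$ and $G$ are in real representations, gauge invariance also allows the terms in which one of them is replaced by its charge conjugate. In all of these terms $\Delta$ appears if and only if $e_R$ does. U(1)$_\Delta$ is therefore conserved by the general Lagrangian, and U(1)$_P$ forbids the coupling of the charged leptons to $\phi_2$.

The additional terms, like $h_{L,R}$ in Eq.~\eqref{eq:LL}, violate lepton number and contribute to neutrino masses. They must be small enough to respect the limits on those masses, which is technically natural and plays no role in (i)--(iv). Neglecting them and repeating the steps of the previous subsection gives
\begin{equation}
-\mathcal L_{\rm eff}=\bar\ell_L'Y_e\phi_1e_R'+\hc,\qquad Y_e=K(\Theta_\ell)^\dagger y_GK(\Theta_e),
\end{equation}
where now $\Theta_\ell=M_N^{-1}y_\ell f_\chi/\sqrt2$ and $\Theta_e=M_G^{-1}y_ef_\Delta/\sqrt2$.

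Combining this lepton sector with $Q$ gives type X, and combining it with $D$ and $F$ gives type Y. The two choices for the quarks and the two for the leptons thus produce exactly the four types, as shown in Table~\ref{tab:types}. Each has an accidental U(1)$_P$, so the arguments of Sec.~\ref{sec:loops} apply to all of them.

\begin{table}[t]
\centering
\caption{The four models. The last four columns give the one-loop coefficients for SU(3)$_c$, SU(2)$_L$, Sp(4) and U(1)$_x$ above all thresholds, defined by $16\pi^2\,dg_i/d\ln\mu=b_ig_i^3$.}
\label{tab:types}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|ccc|cccc}
type&vector-like fermions&$u$&$d$&$e$&$b_3$&$b_2$&$b_4$&$b_x$\\\hline\hline
I&$Q,\ L$&$\phi_2$&$\phi_2$&$\phi_2$&1&$-3$&$-7/3$&14\\
II&$D,\ F,\ L$&$\phi_1$&$\phi_2$&$\phi_2$&19&21&$47/3$&30\\
X&$Q,\ N,\ G$&$\phi_2$&$\phi_2$&$\phi_1$&1&5&$11/3$&10\\
Y&$D,\ F,\ N,\ G$&$\phi_1$&$\phi_2$&$\phi_1$&19&29&$65/3$&26
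\end{tabular}
\end{table}

\subsection{Scales of the models}

The hypercharge coupling is given by $1/g'^2=1/g_x^2+2/g_4^2$, with the Sp(4) generators normalized to $\tr\,T^aT^b=\delta^{ab}/2$. For $f=10^8$~GeV this means $\alpha_x^{-1}+2\alpha_4^{-1}\approx83$. The one-loop Landau poles of the gauge couplings then lie above the Planck scale for $\alpha_4^{-1}\approx11$ in type I and $\alpha_4^{-1}\approx18$ in type X. In these types we may take $\Lambda=2.4\times10^{18}$~GeV and $c=1$, for which Eq.~\eqref{eq:m3} gives $m_3\approx400$~GeV. The soft term is then small automatically, whereas the corresponding trilinear coupling of Ref.~\cite{AO} must be chosen small.

Types II and Y contain more colored fermions. If all of them have masses near $f$ and $\alpha_s^{-1}(f)\approx20$, the QCD coupling has a pole near $10^3f$. Heavier partners of the first two generations raise this scale. When $\Lambda/f$ is limited in this way, the operators that violate U(1)$_\Delta$ may need small coefficients to keep $m_3$ light. This is technically natural, because the symmetry is restored when they vanish.

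\section{Summary}
\label{sec:summary}

A 2HDM with light extra scalars is usually supplied with (i) a softly broken $Z_2$ symmetry, (ii) a CP invariant potential, (iii) degenerate extra scalars and (iv) alignment. The SU(2)$\times$SU(2)$\times$U(1) model of Ref.~\cite{AO} derives the first three for type I. We have derived all four for the types I, II, X and Y from one gauge group, SU(2)$_L\times$Sp(4)$\times$U(1)$_x$, and one scalar sector.

Two facts are responsible. First, the only renormalizable scalar coupling that distinguishes the doublets is fixed by their splitting, Eq.~\eqref{eq:key}, so two light doublets imply the maximally symmetric quartic potential at tree level. Second, the renormalizable theory has an accidental U(1) symmetry that survives the breaking of Sp(4). It protects the Yukawa structure and the CP invariance of the potential, and its leading violation is the soft term $m_3^2$.

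The models do not solve the hierarchy problem, since $m_1^2$ and $m_2^2$ are tuned as in Ref.~\cite{AO}, and they do not address the strong CP problem. They predict nearly equal masses for $H$, $A$ and $H^\pm$, with deviations from degeneracy and alignment that arise only from loops and power corrections. A large splitting among these states would exclude the construction.

\begin{thebibliography}{99}
\bibitem{LHC} ATLAS Collaboration, arXiv:1207.7214; CMS Collaboration, arXiv:1207.7235.
\bibitem{Branco} G.~C.~Branco et al., Phys.\ Rept.\ \textbf{516} (2012) 1, arXiv:1106.0034.
\bibitem{GW} S.~L.~Glashow and S.~Weinberg, Phys.\ Rev.\ D \textbf{15} (1977) 1958.
\bibitem{custodial} A.~Pomarol and R.~Vega, Nucl.\ Phys.\ B \textbf{413} (1994) 3; J.-M.~G\'erard and M.~Herquet, hep-ph/0703051.
\bibitem{GH} J.~F.~Gunion and H.~E.~Haber, hep-ph/0207010.
\bibitem{AO} T.~Abe and Y.~Omura, arXiv:1606.06537.
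\bibitem{MaNg} E.~Ma and D.~Ng, hep-ph/9301245.
\bibitem{U1H} P.~Ko, Y.~Omura and C.~Yu, arXiv:1204.4588; M.~D.~Campos et al., arXiv:1705.05388.
\bibitem{G2HDM} W.-C.~Huang, Y.-L.~S.~Tsai and T.-C.~Yuan, arXiv:1512.00229.
\bibitem{Benakli} K.~Benakli, Y.~Chen and G.~Lafforgue-Marmet, arXiv:1811.08435.
\bibitem{6D} K.~Akamatsu, T.~Hirose, N.~Maru and A.~Nago, arXiv:2603.05857.
\bibitem{DP} P.~S.~B.~Dev and A.~Pilaftsis, arXiv:1408.3405.
\bibitem{DarP} N.~Darvishi and A.~Pilaftsis, Phys.\ Rev.\ D \textbf{99} (2019) 115014, arXiv:1904.06723.
\bibitem{BBP} R.~A.~Battye, G.~D.~Brawn and A.~Pilaftsis, arXiv:1106.3482.
\bibitem{DEH} P.~Draper, A.~Ekstedt and H.~E.~Haber, arXiv:2011.13159.
\bibitem{Mrazek} J.~Mrazek et al., arXiv:1105.5403.
\bibitem{EWF} J.~Davighi and J.~Tooby-Smith, arXiv:2201.07245.
\bibitem{HS} H.~E.~Haber and O.~St\aa l, arXiv:1507.04281.
\bibitem{MS} R.~N.~Mohapatra and G.~Senjanovi\'c, Phys.\ Rev.\ Lett.\ \textbf{44} (1980) 912.
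\bibitem{FN} C.~D.~Froggatt and H.~B.~Nielsen, Nucl.\ Phys.\ B \textbf{147} (1979) 277; A.~Davidson and K.~C.~Wali, Phys.\ Rev.\ Lett.\ \textbf{59} (1987) 393.
\bibitem{leak} D.~Fontes, M.~L\"oschner, J.~C.~Rom\~ao and J.~P.~Silva, arXiv:2103.05002; C.~H.~de~Lima and H.~E.~Logan, arXiv:2403.17052.
\end{thebibliography}

\end{document}
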